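\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{{\mathbb Z}}
\def\Zp{{\mathbb Z^+}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\I{{\mathbb I}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Harmonic functions and stationary distributions on $\Zp$
under an arbitrary rate of convergence of jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact asymptotics of the harmonic function and of the Green
function of an asymptotically homogeneous transition kernel on $\Zp$ with
exponentially bounded jumps. Nothing is assumed about the speed or the
regularity of the convergence of the jumps. This gives the exact tail
asymptotics of the stationary distribution of an asymptotically homogeneous
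Markov chain in the Cram\'er case. Under minimal moment assumptions we obtain
necessary and sufficient conditions both for this formula and for purely
exponential decay. We also show that bounded variation is the optimal
condition on the local Cram\'er roots for them to determine the tail, and we
compute the first correction beyond it.
\end{abstract}

\section{Introduction}

Consider a nonnegative matrix $Q$ indexed by $\Zp$, with finite row sums. Put
$$
q_i(k):=Q(i,i+k),\qquad \alpha(i):=Q(i,\Zp)-1,\qquad
G:=\sum_{t\ge0}Q^t,\qquad u(n):=G(0,n),
$$
where $q_i(k)=0$ for $k<-i$. By a {\it harmonic function} we mean a
nonnegative solution of $Qf=f$. Let $q$ be a probability distribution on $\Z$
with finite mean $m>0$, whose support generates the group $\Z$. Our standing
assumptions are
\begin{align}
&q_i(k)\to q(k)\ \text{ for all }k,\quad\text{and}\quad\alpha(i)\to0
\quad\text{as }i\to\infty;\label{Q1}\\
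&q_i(-k)\le Ce^{-b_0k}\quad\text{for some $b_0>0$ and all }i,k\ge0;\label{Q2}\\
&0<u(n)<\infty\quad\text{for all }n.\label{Q3}
\end{align}
For irreducible $Q$, the last condition is transience. The letters $c$ and $C$
denote positive finite constants which may change from line to line.

The leading example is the Cram\'er transform of a positive recurrent chain,
killed on returning to $0$, whose jumps $\xi(i)$ converge in law to some $\xi$
with $\E e^{\beta\xi}=1$. Then $u(n)=e^{\beta n}\pi(n)/\pi(0)$, where $\pi$ is
the stationary distribution.

Denisov, Korshunov and Wachtel \cite{DKW} constructed a harmonic function with
a positive limit when $\sum|\alpha(i)|<\infty$ and the local times have a
suitable exponential moment. From this they derived $\pi(n)\sim ce^{-\beta n}$,
improving on Borovkov and Korshunov \cite{BK} and on Foley and McDonald
\cite{FM}. They also treated non-summable $\alpha$, provided that a smoothly
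varying change of measure restores summability. To the best of our knowledge,
the later accounts \cite{DKW19,DKWbook} keep hypotheses of this kind.

Our aim is to remove these hypotheses. Let $U(k):=\sum_{t\ge0}q^{*t}(k)$ be the
renewal sequence of the limiting random walk. For $i,j\in\Zp$ define
$$
A(i,j):=\sum_{k\in\Z}\bigl(q_i(k)-q(k)\bigr)U(j-i-k),\qquad
B(i,j):=A(i,j)-\frac{\alpha(i)}m .
$$
Write $A_n$ for the submatrix of $A$ with indices in $[0,n]$, and $A_{N,n}$,
$B_{N,n}$ for the submatrices with indices in $(N,n]$. The answers are given in
terms of
\begin{align}
T_n&:=1+\sum_{i,j=0}^nU(i)\,(I-A_n)^{-1}(i,j)\,\alpha(j),\label{T}\\
K_r(n)&:=\frac1r\tr\bigl(A_{N,n}^r-B_{N,n}^r\bigr),\qquad r\ge1,\label{K}
\end{align}
where $N$ is large and fixed. We shall see that \eqref{T} is defined and
positive for all but finitely many $n$; for the other $n$ we set $T_n:=1$. The
quantity $K_r$ is a form of degree $r$ in the differences $q_i-q$, with
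coefficients depending on $q$ only. For instance,
$$
K_1(n)=\frac1m\sum_{N<i\le n}\alpha(i),\qquad
K_2(n)=\frac1m\sum_{N<i,j\le n}\Bigl(A(i,j)-\frac{\alpha(i)}{2m}\Bigr)\alpha(j).
$$

Our main result is Theorem \ref{th:main}. It states that the moment condition
$\sup_i\E e^{(\beta+\varepsilon)\xi(i)}<\infty$ alone implies
$$
\pi(n)\sim\frac{\pi(0)}m\,e^{-\beta n}T_n
\sim c\exp\Bigl\{-\beta n+\sum_{r=1}^\infty K_r(n)\Bigr\}.
$$
Without this moment condition, it says exactly when the first equivalence
holds. Under the majorant condition of \cite{DKW}, it also says exactly when
$\pi(n)\sim ce^{-\beta n}$. The corresponding results for kernels and their
harmonic functions are proved in Sections \ref{sec:min} and \ref{sec:exp}.
Markov chains are studied in Section \ref{sec:chains}.

For bounded jumps, the equations for $f$ and $u$ are difference equations of
finite order. Perturbations of such equations which lie in $\ell^p$ or have
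bounded variation are classical, see Benzaid and Lutz \cite{BL}; related results
for random walks are in \cite{HZ,SW}. The idea of expressing the asymptotics of
a solution through a perturbation determinant is due to Jost and Pais \cite{JP}.
Damanik and Simon \cite{DS} used it for $\ell^2$ perturbations of Jacobi
matrices. Here the jumps are unbounded and the perturbation merely tends to
zero. What replaces summability is a lower bound for the flux of $u$ across a
level.

\section{Harmonic functions under minimal moment conditions}\label{sec:min}

Since $m>0$, we can fix $\lambda\in(0,b_0/2)$ such that
$\sum_kq(k)e^{-2\lambda k}<1$. By convexity, any smaller positive $\lambda$ has
the same property. We write $k^\pm=\max(\pm k,0)$. By \eqref{Q1}, \eqref{Q2} and
Scheff\'e's lemma,
$$
\rho_i:=\sum_k|q_i(k)-q(k)|e^{2\lambda k^-}\to0 .
$$
For row vectors and matrices indexed by $\Zp$ we use the norms
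$$
\|x\|:=\sum_j|x(j)|e^{-\lambda j},\qquad
\|M\|:=\sup_i\sum_j|M(i,j)|e^{-\lambda(j-i)} .
$$
The second is the operator norm associated with the first. It is also the
operator norm on column vectors $y$ normed by $\sup_j|y(j)|e^{\lambda j}$.

For a bounded function $f$, define the {\it flux}
$$
J_f(n):=\sum_{i\le n<j}u(i)Q(i,j)f(j)-\sum_{j\le n<i}u(i)Q(i,j)f(j),
$$
and write $J$ for $J_f$ with $f\equiv1$. Put $t_i(k):=\sum_{l>k}q_i(l)$ for
$k\ge0$ and $t_i(k):=-\sum_{l\le k}q_i(l)$ for $k<0$. Define $t(k)$ from $q$ in
the same way. Then
\begin{equation}\label{Jt}
J(n)=\sum_{k\le n}u(n-k)t_{n-k}(k),\qquad \sum_kt(k)=m .
\end{equation}

\begin{proposition}\label{p:flux}
We have $\|G\|<\infty$ and, for every bounded $f$,
\begin{equation}\label{fluxid}
J_f(n)=f(0)+\sum_{i\le n}u(i)(Qf-f)(i).
\end{equation}
For all large $n$,
\begin{equation}\label{fluxineq}
\sum_{j>n}u(j)e^{-\lambda(j-n)}\le CJ(n).
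\end{equation}
In particular, for all large $n$ we have $J(n)>0$ and
\begin{equation}\label{Jratio}
\frac{J(n)}{J(n-1)}=1+\alpha(n)\frac{u(n)}{J(n-1)},\qquad
0<\frac{u(n)}{J(n-1)}\le C .
\end{equation}
\end{proposition}

\begin{proof}
Write $Q=Q'+Q''$, where $Q''$ consists of the rows $i\le n_0$. As $\rho_i\to0$,
we can choose $n_0$ so that $\kappa:=\|Q'\|<1$. All entries of $G$ are finite by
\eqref{Q3}, because $Q^t(0,i)G(i,j)\le u(j)$. The partial sums $G_t$ of the
series for $G$ have finite norms and satisfy, entrywise,
$$
G_t\le I+G_tQ'+GQ'',\qquad G_t\le I+Q'G_t+Q''G .
$$
The first inequality shows that each row of $G$ has finite norm. The matrix
$Q''G\le G$ has finitely many nonzero rows, so $\|Q''G\|<\infty$. The second
inequality then gives $\|G\|\le(1+\|Q''G\|)/(1-\kappa)$.

Multiplying the equation $u(j)=\I\{j=0\}+\sum_iu(i)Q(i,j)$ by $f(j)$ and summing
over $j\le n$ gives \eqref{fluxid}. Now let $n\ge n_0$, multiply the same
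equation by $e^{-\lambda(j-n)}$ and sum over $j>n$. The left side $Z<\infty$ of
\eqref{fluxineq} then satisfies
$$
Z\le\sum_{i\le n<j}u(i)Q(i,j)e^{-\lambda(j-n)}+\kappa Z
-\sum_{j\le n<i}u(i)Q(i,j)e^{-\lambda(j-n)} .
$$
The exponential is at most $1$ in the first sum and at least $1$ in the second.
Hence $(1-\kappa)Z\le J(n)$. Finally, \eqref{Jratio} follows from
\eqref{fluxid} with $f\equiv1$ and from \eqref{fluxineq}.
\end{proof}

The next step is to compute the flux from the jump distributions.

\begin{proposition}\label{p:T}
The matrix $I-A_n$ is invertible for all large $n$, and $T_n\sim J(n)$.
Consequently, $T_{n+1}/T_n\to1$ and $u(n)=O(T_n)$.
\end{proposition}

\begin{proof}
We have $U(k)\le U(0)$ and $\sum_kU(k)e^{-2\lambda k}<\infty$. Therefore
$U(k)\le Ce^{-2\lambda k^-}$ and
\begin{equation}\label{Abound}
|A(i,j)|\le C\rho_ie^{-2\lambda(j-i)^-}.
\end{equation}
Extend $A_n$ by zeros. Then
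$\|A-A_n\|\le C\sup_i\rho_ie^{-\lambda(n-i)^+}\to0$.

Let $\mathbf U:=(U(j-i))_{i,j\ge0}$, so that $\|\mathbf U\|<\infty$. The renewal
equation $q*U=U-\delta_0$ gives $I-A=(I-Q)\mathbf U$. The first factor has the
bounded inverse $G$. Further, $\mathbf U=\sum_tR^t$, where $R\le\mathbf U$ is
the transition matrix of the $q$-walk observed at its visits to $\Zp$. So the
second factor has the bounded inverse $I-R$. Thus $I-A$ is invertible, and
$\|(I-A_n)^{-1}\|\le C$ for large $n$. Moreover, since $u(I-Q)=\delta_0$,
\begin{equation}\label{uA}
\bigl(u(I-A)\bigr)(j)=U(j),\qquad j\ge0 .
\end{equation}

Let $y_n:=(I-A_n)^{-1}(\alpha\I_{[0,n]})$, a column vector supported on $[0,n]$.
Since $\max_{j\le n}|\alpha(j)|e^{\lambda j}=o(e^{\lambda n})$, there are
$\epsilon_n\to0$ such that $|Ay_n(i)|\le\epsilon_ne^{\lambda(n-i)}$ for all $i$.
By \eqref{fluxineq},
\begin{equation}\label{err}
\sum_{i>n}u(i)|Ay_n(i)|=o(J(n)).
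\end{equation}
Multiplying \eqref{uA} by $y_n$, we obtain
$$
T_n-1=\sum_{i\le n}u(i)\alpha(i)-\sum_{i>n}u(i)Ay_n(i)=J(n)-1+o(J(n)).
$$
The remaining claims follow from \eqref{Jratio}.
\end{proof}

To return from the flux to $u$ we use the compactness argument from Korshunov's
proof of the key renewal theorem \cite{Kor}, which goes back to Feller. It rests
on the Choquet--Deny theorem \cite{CD}: if the support of a probability
distribution $p$ generates $\Z$, then every bounded solution of $x=x*p$ on $\Z$
is constant.

\begin{proposition}\label{p:local}
Let $a_n>0$ satisfy $a_{n+1}/a_n\to1$, $u(n)=O(a_n)$ and
\begin{equation}\label{NB}
\lim_{L\to\infty}\limsup_{n\to\infty}\frac1{a_n}\sum_{i\le n-L}a_iQ(i,[n,\infty))=0 .
\end{equation}
If $f$ is bounded and $f(n+1)-f(n)\to0$, then $J_f(n)=mu(n)f(n)+o(a_n)$.
\end{proposition}

\begin{proof}
Every sequence of $n$'s tending to infinity has a subsequence along which
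$f(n)\to\phi$ and $u(n+k)/a_n\to x(k)$ for all $k\in\Z$. The function $x$ is
bounded. Divide the equation $u(n+k)=\sum_iu(i)Q(i,n+k)$ by $a_n$. The terms
with $|i-n|\ge L$ are negligible as $n\to\infty$ and then $L\to\infty$. For
$i<n$ this follows from \eqref{NB}. For $i>n$ it follows from \eqref{Q2} and the
bound $u(i)/a_n\le Ce^{\lambda(i-n)}$. Hence $x=x*q$, and $x$ is constant.

The same truncation applies to $J_f(n)/a_n$. Since $q_i\to q$ in $\ell^1$, the
terms with $i=n-k$ contribute $x(0)\phi t(k)$ in the limit. Thus
$J_f(n)/a_n\to mx(0)\phi$ along the subsequence, which proves the claim.
\end{proof}

For $a_n\equiv1$, the condition \eqref{NB} reads
\begin{equation}\label{UI}
\lim_{L\to\infty}\limsup_{n\to\infty}\sum_{i\le n-L}Q(i,[n,\infty))=0 .
\end{equation}
It holds if $\sum_{k\ge0}\sup_iQ(i,[i+k,\infty))<\infty$, that is, if the jumps
have an integrable majorant. Combining the three propositions, we get the
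following criteria.

\begin{theorem}\label{th:min}
{\rm(i)} We have $u(n)\sim T_n/m$ if and only if \eqref{NB} holds with
$a_n=T_n$.

{\rm(ii)} Under \eqref{UI}, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $T_n$ has a positive finite limit;
\item[\rm(b)] $u(n)$ has a positive finite limit;
\item[\rm(c)] $Q$ has a harmonic function with a positive finite limit.
\end{itemize}
In this case the harmonic function $f$ is unique up to a factor, and
$mu(n)f(n)\to f(0)$.

{\rm(iii)} Assume \eqref{UI}. If $\sum|\alpha(i)|<\infty$, then {\rm(a)--(c)}
hold. If $\sum\alpha^-(i)<\infty=\sum\alpha^+(i)$, then $u(n)\to\infty$. If
$\sum\alpha^+(i)<\infty=\sum\alpha^-(i)$, then $u(n)\to0$.
\end{theorem}

\begin{proof}
(i) Sufficiency follows from Propositions \ref{p:T} and \ref{p:local} with
$f\equiv1$. Conversely, let $u(n)\sim T_n/m$. Apply dominated convergence to the
terms $k<L$ in \eqref{Jt}. This gives
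$$
\frac1{T_n}\sum_{i\le n-L}u(i)Q(i,[n+1,\infty))\to1-\frac1m\sum_{k<L}t(k).
$$
The right side tends to $0$ as $L\to\infty$, and $T_i\le Cu(i)$ for all $i$.
Hence \eqref{NB} holds.

(ii) By (i), (a) implies (b). By Propositions \ref{p:T} and \ref{p:local} with
$a_n\equiv1$ and $f\equiv1$, (b) implies (a).

Let $H(n)$ be the total $Q$-weight of the paths from $0$ which end at their
first visit to $n$. Then $u(n)=H(n)G(n,n)$, and $H(n)f(n)\le f(0)$ for every
harmonic $f$. Since $G(n,n)\le\|G\|$,
\begin{equation}\label{uf}
u(n)f(n)\le\|G\|f(0).
\end{equation}
If a harmonic $f$ is bounded, then all pointwise limits of its shifts
$f(n+\cdot)$, $n\to\infty$, are constant by the Choquet--Deny theorem. Thus
$f(n+1)-f(n)\to0$. If $u$ is bounded as well, then \eqref{fluxid} and
Proposition \ref{p:local} yield
\begin{equation}\label{wr}
mu(n)f(n)\to f(0).
\end{equation}
Under (c), the bound \eqref{uf} shows that $f(0)>0$ and that $u$ is bounded.
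Then \eqref{wr} gives (b).

Now assume (b). Since $u(n)\ge H(i)G(i,n)$, the Martin kernels satisfy
$G(i,n)/u(n)\le\|G\|/u(i)\le C$. Any subsequential limit as $n\to\infty$ is
therefore a harmonic function with $f(0)=1$. By \eqref{uf}, all harmonic
functions are bounded, so they all satisfy \eqref{wr}. This proves (c).

For uniqueness, let $f_1$, $f_2$ be harmonic with $f_1(0)=f_2(0)$, and put
$d:=|f_1-f_2|$. Then $Qd\ge d$, $d(0)=0$ and $d(n)\to0$. Proposition
\ref{p:local} gives $J_d(n)\to0$, so $d$ is harmonic by \eqref{fluxid}. Now
\eqref{uf} gives $d\equiv0$.

(iii) The first claim follows from \eqref{Jratio}. If $\sum\alpha^-(i)<\infty$,
then \eqref{Jratio} gives $T_i\le CT_n$ for $i\le n$. Hence (i) applies, and
\begin{equation}\label{logJ}
\log J(n)-\log J(n-1)=\alpha(n)\bigl(1/m+o(1)\bigr).
\end{equation}
This proves the second claim. If $\sum\alpha^+(i)<\infty$, then $J(n)$ has a
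finite limit by \eqref{Jratio}. If this limit were positive, then (b) would
hold, and the convergence of $\sum u(i)\alpha(i)$ would force
$\sum\alpha^-(i)<\infty$. So in the third case $u(n)\le CJ(n-1)\to0$.
\end{proof}

For kernels satisfying \eqref{Q1}--\eqref{Q3} and \eqref{UI}, part (ii)
replaces the sufficient conditions of \cite[Theorem 1]{DKW} by a necessary and
sufficient one. That theorem, on the other hand, does not require the jumps to
converge. For Jacobi matrices, an equivalence similar to that of (b) and (c) is
\cite[Theorem 1.7]{DS}.

\section{Kernels with exponentially bounded jumps}\label{sec:exp}

We first recall some classical facts about $U$ (cf.\ Stone \cite{St}). Write
$\hat x(z):=\sum_kx(k)z^k$. The function $\hat t(z)=(1-\hat q(z))/(1-z)$ is
continuous on the annulus $e^{-2\lambda}\le|z|\le1$ and analytic inside it. It
has no zeros there, because $\hat t(1)=m$ and $\hat q(z)\ne1$ for $z\ne1$. By
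Wiener's lemma and Cauchy's estimate, $1/\hat t=\hat s$ for a sequence $s$ with
\begin{equation}\label{s}
\sum_k|s(k)|e^{\lambda k^-}<\infty,\qquad \sum_ks(k)=\frac1m,\qquad
s-q*s=\delta_0-\delta_1 .
\end{equation}
Since $\hat U=\hat s/(1-z)$ inside the annulus, $U(k)=\sum_{l\le k}s(l)$.

In the rest of this section we assume, decreasing $b_0$ if necessary, that
\begin{equation}\label{E}
q_i(k)\le Ce^{-b_0|k|}\quad\text{for all $i$ and $k$}.
\end{equation}
Then $\hat t$ is analytic near the unit circle. So, for $\lambda$ small enough,
$|s(k)|\le Ce^{-2\lambda|k|}$ and $|U(k)-1/m|\le Ce^{-2\lambda k^+}$. Put
$|x|_b:=\sum_k|x(k)|e^{b|k|}$ and $\varrho_i:=|q_i-q|_{2\lambda}$. Then
$\varrho_i\to0$ and
\begin{equation}\label{AB}
|A(i,j)|\le C_0\varrho_ie^{-2\lambda(j-i)^-},\qquad
|B(i,j)|\le C_0\varrho_ie^{-2\lambda(j-i)^+}.
\end{equation}

For a positive function $g$, let $Q^g(i,j):=Q(i,j)g(j)/g(i)$. The quantities
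attached to $Q^g$ carry the superscript $g$; thus $u^g(n)=u(n)g(n)/g(0)$. If
$g(n+1)/g(n)\to1$, then $g(i+k)/g(i)\le C_\eta e^{\eta|k|}$ for every $\eta>0$.
In that case $Q^g$ again satisfies \eqref{Q1}--\eqref{Q3} and \eqref{E}, with
the same $q$.

\begin{theorem}\label{th:series}
Assume \eqref{E}. Then there is exactly one harmonic function $f$ with $f(0)=1$.
For every sufficiently large $N$ there is $c>0$ such that
\begin{equation}\label{series}
mu(n)\sim\frac1{f(n)}\sim T_n\sim c\exp\sum_{r=1}^\infty K_r(n)
\quad\text{as }n\to\infty,
\end{equation}
and the series converges absolutely. If $\sum_i|q_i-q|_b^p<\infty$ for some
$b>0$ and some integer $p\ge1$, then the terms with $r\ge p$ may be omitted.
\end{theorem}

\begin{proof}
Since $T_i/T_n\le Ce^{\lambda|n-i|}$, the condition \eqref{E} implies \eqref{NB}
with $a_n=T_n$. Hence $mu(n)\sim T_n$. The statements about $f$ follow from
Theorem \ref{th:min}(ii) applied to $Q^g$ with $g=1/u$, for which $u^g$ is
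constant. It remains to identify $J(n)$.

Put $C_1:=C_0\sum_ke^{-\lambda|k|/2}$, and take any $N$ such that
$C_1\varrho_i\le1/2$ for $i>N$. Along a closed path $i_1,\dots,i_r,i_{r+1}=i_1$,
the total upward and downward displacements are equal. So, by \eqref{AB}, the
product of the entries of $A$, or of $B$, along this path is at most
$\prod_lC_0\varrho_{i_l}e^{-\lambda|i_{l+1}-i_l|}$ in absolute value. We have
$\prod_l\varrho_{i_l}\le r^{-1}\sum_l\varrho_{i_l}^r$. Hence the sum of these
bounds over all closed paths of length $r$ in $(N,n]$ is at most
\begin{equation}\label{loops}
\sum_{N<i\le n}(C_1\varrho_i)^r .
\end{equation}
Therefore $\sum_r|K_r(n)|\le C\sum_{i\le n}\varrho_i=o(n)$. Under the last
hypothesis of the theorem we take $2\lambda\le b$. Then \eqref{loops} with
$n=\infty$ is summable over $r\ge p$, so $\sum_{r\ge p}K_r(n)$ has a finite
limit.

After conjugation by the diagonal matrices $(e^{\pm\lambda i})$, the matrices
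$A_{N,n}$ and $B_{N,n}$ have absolute row sums at most $1/2$. Consequently,
$$
D_n:=\exp\sum_rK_r(n)=\frac{\det(I-B_{N,n})}{\det(I-A_{N,n})}.
$$
Define $y_n:=(I-A_{N,n})^{-1}\alpha$ and $z_n:=(I-B_{N,n})^{-1}\alpha$ on
$(N,n]$, and extend both by zeros. Since $A-B$ is the rank one matrix with
entries $\alpha(i)/m$,
\begin{equation}\label{rank}
D_n=1+\frac1m\sum_jy_n(j),\qquad y_n=D_nz_n .
\end{equation}
As $\|(I-A_{N,n})^{-1}\|\le2$, the estimate \eqref{err} holds for this $y_n$
too. Multiplying \eqref{uA} by $y_n$ gives
$$
J(n)-J(N)+o(J(n))=\sum_j\Bigl(U(j)+\sum_{i\le N}u(i)A(i,j)\Bigr)y_n(j).
$$
The expression in brackets equals $J(N)/m+\tau(j)$, where
$$
\tau(j):=U(j)-\frac1m+\sum_{i\le N}u(i)B(i,j)=O(e^{-2\lambda j}).
$$
In view of \eqref{rank}, we arrive at
\begin{equation}\label{JD}
J(n)(1+o(1))=c_nD_n,\qquad c_n:=J(N)+\sum_j\tau(j)z_n(j).
\end{equation}

By the Neumann series, $c_n-J(N)$ is the sum of the products
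$$
\tau(j_0)B(j_0,j_1)\cdots B(j_{r-1},j_r)\alpha(j_r)
$$
over $r\ge0$ and $j_0,\dots,j_r\in(N,n]$. Let $S$ be the total upward
displacement of the path $0,j_0,\dots,j_r$. The product is at most
$C(C_0/(2C_1))^re^{-2\lambda S}$ in absolute value. Also, $S\ge\max_lj_l$ and
$2S\ge j_0+\sum_l|j_l-j_{l-1}|$. So the paths in $(N,\infty)$ with
$\max_lj_l>n$ contribute at most $Ce^{-\lambda n}\sum_r2^{-r}$. It follows that
$c_n=c_\infty+O(e^{-\lambda n})$ for some real $c_\infty$.

Both $\log J(n)$ and $\log D_n$ are $o(n)$. By \eqref{JD}, $c_n$ is therefore
eventually positive and does not decay exponentially. Hence $c_\infty>0$, and
$T_n\sim J(n)\sim c_\infty D_n$.
\end{proof}

If the jumps change slowly from one state to the next, there is a closed formula
even when $q_i-q$ lies in no $\ell^p$.

\begin{proposition}\label{p:second}
Assume \eqref{E}. Suppose that $\alpha(i)$ and $|q_{i+1}-q_i|_b$ are square
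summable for some $b>0$. Put $\mu_i:=\sum_kkq_i(k)$. Then, for large $N$,
$$
u(n)\sim c\exp\sum_{N<i\le n}\frac{\alpha(i)}{\mu_i}.
$$
\end{proposition}

\begin{proof}
Take $2\lambda\le b$, and let $N$ be such that $J(n)>0$ and $\mu_n>m/2$ for
$n\ge N$. Define a bounded sequence on $\Z$ by $x(n):=u(n)/J(n)-1/\mu_n$ for
$n>N$ and $x(n):=0$ otherwise. By \eqref{fluxid},
$$
\log\frac{J(n)}{J(n-1)}=-\log\Bigl(1-\alpha(n)\frac{u(n)}{J(n)}\Bigr)
=\frac{\alpha(n)}{\mu_n}+O\bigl(|\alpha(n)x(n)|+\alpha^2(n)\bigr).
$$
Since $mu(n)\sim J(n)$, it is enough to show that $x\in\ell^2$.

Let $\gamma_i:=|\alpha(i)|+|q_{i+1}-q_i|_{2\lambda}$, with $\gamma_i:=0$ for
$i<0$. We have $|t_i(k)|\le Ce^{-2\lambda|k|}$ and
$|t_{i+1}(k)-t_i(k)|\le\gamma_ie^{-2\lambda|k|}$. Together with \eqref{Jratio}
and $\mu_i=\sum_kt_i(k)$, this gives, for $n>N$ and $n-k>N$,
$$
\Bigl|\frac{J(n-k)}{J(n)}t_{n-k}(k)-t_n(k)\Bigr|
+\Bigl|\frac{t_n(k)}{\mu_{n-k}}-\frac{t_n(k)}{\mu_n}\Bigr|
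\le Ce^{-\lambda|k|}\sum_{|l|\le|k|}\gamma_{n+l}.
$$
The sum of the right side over $k$ is square summable in $n$. Now divide
\eqref{Jt} by $J(n)$. The terms with $n-k\le N$ are exponentially small, so the
sequence $\sum_kt_n(k)x(n-k)$, $n>N$, is square summable.

For $N'>N$ define the operator $V$ by
$$
Vy(n):=\I\{n>N'\}\sum_k(t(k)-t_n(k))y(n-k).
$$
Since $t*x$ decays exponentially at $-\infty$, we have shown that
$h:=t*x-Vx$ lies in $\ell^2(\Z)$. Convolving with $s$ gives $x=s*h+s*Vx$. We have
$|t(k)-t_n(k)|\le\varrho_ne^{-2\lambda|k|}$. So, for large $N'$, the map
$y\mapsto s*Vy$ is a strict contraction in both $\ell^2$ and $\ell^\infty$. The
equation for $x$ thus has a solution in $\ell^2$ and only one bounded solution.
Hence $x\in\ell^2$.
\end{proof}

\section{Positive recurrent Markov chains: exact tail asymptotics}
\label{sec:chains}

Let $P$ be the transition matrix of an irreducible positive recurrent chain on
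$\Zp$. Denote its stationary distribution by $\pi$ and its jump from $i$ by
$\xi(i)$. We suppose that $\xi(i)\Rightarrow\xi$, where $\E\xi<0$ and the
support of $\xi$ generates $\Z$. We also suppose that, for some $\beta>0$, all
the moments $\E e^{\beta\xi(i)}$ are finite and
$$
\E e^{\beta\xi(i)}\to\E e^{\beta\xi}=1,\qquad m:=\E\xi e^{\beta\xi}<\infty .
$$
The finiteness and convergence of $\E e^{\beta\xi(i)}$ follow from either of the
two moment conditions used in \cite{DKW}:
\begin{align}
&\xi(i)\le_{st}\Xi\ \text{ for all }i,\quad\text{where }\E\Xi e^{\beta\Xi}<\infty;\label{maj}\\
&\sup_i\E e^{(\beta+\varepsilon)\xi(i)}<\infty\quad\text{for some }\varepsilon>0.\label{eps}
\end{align}
From now on $q_i$, $\alpha$, $T_n$ and $K_r$ refer to
$$
Q(i,j):=e^{\beta(j-i)}P(i,j)\I\{j\ge1\},\qquad q(k):=e^{\beta k}\P\{\xi=k\}.
$$
In particular, $\alpha(i)=\E e^{\beta\xi(i)}-1+O(e^{-\beta i})$.

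\begin{theorem}\label{th:main}
{\rm(i)} The equivalence
\begin{equation}\label{piT}
\pi(n)\sim\frac{\pi(0)}m\,e^{-\beta n}T_n
\end{equation}
holds if and only if \eqref{NB} holds with $a_n=T_n$.

{\rm(ii)} Assume \eqref{maj}, or only \eqref{UI}. Then $\pi(n)\sim ce^{-\beta n}$
for some $c>0$ if and only if $T_n$ has a positive finite limit.

{\rm(iii)} Assume \eqref{eps}. Then \eqref{piT} holds and, for every sufficiently
large $N$,
\begin{equation}\label{piK}
\pi(n)\sim c\exp\Bigl\{-\beta n+\sum_{r=1}^\infty K_r(n)\Bigr\}
\end{equation}
with some $c>0$. If $\sum_i|q_i-q|_b^p<\infty$ for some $b>0$ and some integer
$p\ge1$, then the terms with $r\ge p$ may be omitted.
\end{theorem}

\begin{proof}
The ratio $\pi(n)/\pi(0)$ is the mean number of visits to $n$ during an
excursion from $0$. Hence $u(n)=e^{\beta n}\pi(n)/\pi(0)$, and
\eqref{Q1}--\eqref{Q3} hold with $b_0=\beta$. Under \eqref{maj} we have
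$Q(i,[i+k,\infty))\le\E\{e^{\beta\Xi};\Xi\ge k\}$. This is summable over
$k\ge0$, which gives \eqref{UI}. The condition \eqref{eps} implies \eqref{E}. It
remains to apply Theorems \ref{th:min} and \ref{th:series}.
\end{proof}

By Theorem \ref{th:min}(iii), part (ii) contains \cite[Theorem 2]{DKW}, where
$\sum|\E e^{\beta\xi(i)}-1|<\infty$ is assumed. In the non-summable case,
\cite[Corollaries 1--3]{DKW} require $\alpha$ to be smooth up to a summable
error, and they tie the moments $\E\xi^k(i)e^{\beta\xi(i)}$ to $\alpha(i)$. Part
(iii) needs neither assumption. For $p=2$ it reads
$$
\pi(n)\sim c\exp\Bigl\{-\beta n+\frac1m\sum_{i\le n}\bigl(\E e^{\beta\xi(i)}-1\bigr)\Bigr\}.
$$
So in this case the decay is purely exponential exactly when the series in the
exponent converges, possibly conditionally. Conditionally convergent series can
also be treated under \eqref{maj} alone.

\begin{corollary}\label{cor:cond}
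Assume \eqref{maj}. Let $\gamma_i>0$ decrease to $0$, with
$\gamma_{i+1}\sim\gamma_i$, and let $|a_i|\le\gamma_i$. Suppose that
$$
\sum_i\bigl|\E e^{\beta\xi(i)}-1-(a_i-a_{i+1})\bigr|<\infty,\qquad
\sum_i\gamma_i\sum_ke^{\beta k^+}\bigl|\P\{\xi(i)=k\}-\P\{\xi=k\}\bigr|<\infty .
$$
Then $\pi(n)\sim ce^{-\beta n}$ with $c>0$.
\end{corollary}

\begin{proof}
As is usual in asymptotic integration \cite{BL}, we remove the oscillating term
by a change of variable. Put $a_i:=a_0$ and $\gamma_i:=\gamma_0$ for $i<0$. Then
$\gamma_{i+k}\le C\gamma_ie^{\lambda k^-}$. By \eqref{s}, the function
$\psi(i):=\sum_ks(k)a_{i+k}$ satisfies $|\psi(i)|\le C\gamma_i$ and
$\psi(i)-\sum_kq(k)\psi(i+k)=a_i-a_{i+1}$. Hence
$$
Q(1+\psi)(i)-(1+\psi(i))=\alpha(i)-(a_i-a_{i+1})+\sum_k(q_i(k)-q(k))\psi(i+k).
$$
The last sum is $O(\gamma_i\rho_i)$, so the right side is absolutely summable.
The function $g:=\max(1+\psi,1/2)$ tends to $1$ and differs from $1+\psi$ at
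finitely many points of $\Zp$. Therefore $Q^g$ satisfies
\eqref{Q1}--\eqref{Q3} and \eqref{UI}, and $\sum|\alpha^g(i)|<\infty$ by
\eqref{Q2}. Now apply Theorem \ref{th:min}(iii) to $Q^g$.
\end{proof}

We next ask when the tail can be read from the local Cram\'er roots. In
\cite[Theorem 3]{DKW} it is shown that
$\pi(n)\sim c\exp\{-\int_0^n\beta(y)dy\}$ if $\beta(x)\to\beta$ is an
approximate root and $|\beta'|$ has a decreasing integrable majorant. Part (i)
below weakens this to bounded variation, which is optimal by Example
\ref{ex:three}(a). Part (ii) goes beyond bounded variation, where a correction
of Liouville--Green type appears.

\begin{theorem}\label{th:roots}
Assume \eqref{eps}. Let $\beta_i\to\beta$ and put $d_i:=\beta_{i+1}-\beta_i$.

{\rm(i)} If $\sum|d_i|<\infty$ and $\sum|\E e^{\beta_i\xi(i)}-1|<\infty$, then
\begin{equation}\label{naive}
\pi(n)\sim c\exp\Bigl\{-\sum_{i<n}\beta_i\Bigr\}.
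\end{equation}

{\rm(ii)} Let $\E e^{\beta_i\xi(i)}=1$ for all large $i$. Suppose that
$\sum\omega_i^2<\infty$ for some $b>0$, where
$$
\omega_i:=\sum_ke^{\beta k+b|k|}\bigl|\P\{\xi(i+1)=k\}-\P\{\xi(i)=k\}\bigr| .
$$
Put $m_r(i):=\E\xi^r(i)e^{\beta_i\xi(i)}$. Then, for large $N$,
$$
\pi(n)\sim c\exp\Bigl\{-\sum_{i<n}\beta_i
+\sum_{N<i\le n}\frac{m_2(i)}{2m_1(i)}\,d_i\Bigr\}.
$$
\end{theorem}

\begin{proof}
We use the change of measure from \cite{DKW}, with
$g(n):=\exp\sum_{i<n}(\beta_i-\beta)$. Then
$\pi(n)=\pi(0)u^g(n)\exp\{-\sum_{i<n}\beta_i\}$. Put
$p_i(k):=e^{\beta_ik}\P\{\xi(i)=k\}$, and $d_j:=0$ for $j<0$. Summation by parts
gives
$$
q_i^g(k)=p_i(k)e^{\Delta_i(k)}\I\{k>-i\},\qquad
\Delta_i(k):=\sum_l\nu(k,l)d_{i+l},
$$
where $\nu(k,l):=(k-1-l)^+$ for $l\ge0$ and $\nu(k,l):=(l+1-k)^+$ for $l<0$.
Note that
$$
0\le\nu(k,l)\le|k|\,\I\{|l|\le|k|\},\qquad\sum_l\nu(k,l)=\frac{k(k-1)}2 .
$$
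Choose $a>0$ such that $p_i(k)\le Ce^{-6a|k|}$ for large $i$; in case (ii) we
also require $2a\le b$. Let $\bar d_i:=\sum_le^{-a|l|}|d_{i+l}|$. For large $i$
and $k\ge-i$ we have $|\Delta_i(k)|\le|k|e^{a|k|}\bar d_i$. Since
$\beta_j\to\beta$, we also have $|\Delta_i(k)|\le C+a|k|$. By Taylor's formula,
\begin{align}
|q_i^g-p_i|_a&=O(\bar d_i+e^{-ai}),\label{qp}\\
\alpha^g(i)&=\E e^{\beta_i\xi(i)}-1+\sum_kp_i(k)\Delta_i(k)+O(\bar d_i^{\,2}+e^{-ai}),\label{ag}
\end{align}
and the sum in \eqref{ag} is $O(\bar d_i)$. In case (i) we have
$\bar d\in\ell^1$. Hence $\alpha^g\in\ell^1$, and Theorem \ref{th:min}(iii)
gives \eqref{naive}.

In case (ii), let $\varphi_i(z):=\E e^{z\xi(i)}$. For large $i$ we have
$\varphi_{i+1}'\ge m/2$ in a fixed neighbourhood of $\beta$, and
$$
|\varphi_{i+1}(\beta_i)-\varphi_{i+1}(\beta_{i+1})|
=|\varphi_{i+1}(\beta_i)-\varphi_i(\beta_i)|\le\omega_i .
$$
Therefore $|d_i|\le C\omega_i$ and $|p_{i+1}-p_i|_a\le C\omega_i$. In particular,
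$\bar d\in\ell^2$. By \eqref{qp} and \eqref{ag}, Proposition \ref{p:second}
applies to $Q^g$, and $\mu_i^g-m_1(i)$ is square summable over $i>N$. So, up to
a convergent sequence, $\log u^g(n)$ equals
$$
\sum_{N<i\le n}\sum_lh_i(l)d_{i+l},\qquad\text{where }
h_i(l):=\frac1{m_1(i)}\sum_kp_i(k)\nu(k,l).
$$
For $i>N$ we have $|h_i(l)|\le Ce^{-a|l|/2}$ and
$|h_{i+1}(l)-h_i(l)|\le C\omega_ie^{-a|l|/2}$. Set $h_i:=h_{N+1}$ for $i\le N$.
By the Cauchy--Schwarz inequality,
$$
\sum_l\sum_{i>N}|h_i(l)-h_{i+l}(l)|\,|d_{i+l}|
\le C\sum_l|l|e^{-a|l|/2}\|\omega\|_{\ell^2}\|d\|_{\ell^2}<\infty .
$$
We may therefore replace $h_i(l)$ by $h_{i+l}(l)$ and put $j=i+l$. Since
$d_j\to0$, changing the range $N+l<j\le n+l$ to $N<j\le n$ alters the sum by a
convergent sequence, by dominated convergence. Finally,
$\sum_lh_j(l)=m_2(j)/(2m_1(j))-1/2$, and the series $\sum d_j$ converges.
\end{proof}

The following two examples show in what sense these results are sharp.

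\begin{example}\label{ex:three}
Let $0<\beta_i\to\beta$, and let $\theta_i\in[0,1/2]$ converge. Consider the
chain with jumps in $\{-1,0,1,2\}$ given by
$$
\P\{\xi(i)=-1\}=\tfrac12\I\{i\ge1\},\quad
\P\{\xi(i)\ge1\}=\tfrac12(1-\theta_i)e^{-\beta_i},\quad
\P\{\xi(i)=2\}=\tfrac12\theta_ie^{-2\beta_i}.
$$
It satisfies the assumptions of this section, including \eqref{eps}, and
$\E e^{\beta_i\xi(i)}=1$ for $i\ge1$. Put $w_n:=\pi(n)\exp\sum_{i<n}\beta_i$.
The balance of probability across the edge $(n,n+1)$ reads
$$
w_{n+1}=(1-\theta_n)w_n+\theta_{n-1}e^{d_{n-1}}w_{n-1}.
$$
In terms of $Z_n:=w_n+\theta_{n-1}e^{d_{n-1}}w_{n-1}$ and
$x_n:=w_n/Z_n\in(0,1]$, this becomes
\begin{equation}\label{rec}
\frac{Z_{n+1}}{Z_n}=1+\theta_n(e^{d_n}-1)x_n,\qquad
x_{n+1}=(1-\theta_nx_n)\frac{Z_n}{Z_{n+1}} .
\end{equation}

(a) {\it Given positive $\beta_i\to\beta$, the formula \eqref{naive} holds for
all chains satisfying \eqref{eps} and having these local roots if and only if
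$\sum|d_i|<\infty$.} Sufficiency is Theorem \ref{th:roots}(i). If
$\sum|d_i|=\infty$, then $\sum d_i^+=\infty$, because $\sum d_i$ converges. Take
$\theta_i:=\I\{d_i>0\}/(2+\sum_{j\le i}d_j^+)$. Then $\theta_i\to0$ and
$\sum\theta_id_i=\infty$. By \eqref{rec}, $x_n\to1$ and $w_n\sim Z_n\to\infty$.

(b) {\it The correction in Theorem \ref{th:roots}(ii) can be a power of $n$.} A
direct calculation gives
$$
\frac{m_2(i)}{2m_1(i)}=\frac12\coth\frac{\beta_i}2+\frac{\theta_i}{1+\theta_i}.
$$
For large $i$, take $\beta_i=\beta+i^{-1/4}\sin\sqrt i$ and
$\theta_i=\frac14+i^{-1/4}\cos\sqrt i$. Then $\omega_i=O(i^{-3/4})$ and
$d_i=\frac12i^{-3/4}\cos\sqrt i+O(i^{-5/4})$. The series
$\sum\coth(\beta_i/2)d_i$ converges, since $\sum d_i^2<\infty$. The only
divergent part of the correction is $\frac8{25}\sum i^{-1}\cos^2\sqrt i$. Hence
$\pi(n)\sim cn^{4/25}\exp\{-\sum_{i<n}\beta_i\}$.

(c) {\it No formula of finite range can replace \eqref{piK}.} Let $F_i$ be the
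law of $\xi(i)$. We claim that there are no $L\ge1$ and real function $\Phi$
such that
\begin{equation}\label{window}
\log\pi(n)-\sum_{i<n}\Phi(F_i,\dots,F_{i+L})
\end{equation}
converges for all the above chains with $\theta_i\to0$. Put
$(\theta_0,\beta_0)=(0,\beta)$, and build the rest of the sequence
$(\theta_i,\beta_i)$ from blocks
$$
(0,\beta)^L,\ (\sigma,\beta),\ (\epsilon,\beta)^L,\ (\tau,\beta),\ (0,\beta+\epsilon).
$$
Here powers denote repetition, $0<\epsilon\le1/2$ and
$\sigma,\tau\in\{0,\epsilon\}$. By \eqref{rec}, a block multiplies $w_n$ by
$1+\tau(e^\epsilon-1)\chi(\sigma)$, where $\chi(\sigma)$ is the value of $x_n$
at the site carrying $\tau$. Moreover,
$\chi(\epsilon)-\chi(0)=(-\epsilon)^{L+1}\ne0$. So the increment of $\log\pi$
over a block is not a function of $\sigma$ plus a function of $\tau$. The
increment of the sum in \eqref{window} does have this form, because no window
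contains both sites. Hence, for each $\epsilon$, one of the four blocks changes
\eqref{window} by a fixed nonzero amount. Repeat that block until the total
change exceeds $1$ in absolute value, then halve $\epsilon$ and continue. For the
resulting chain, \eqref{window} diverges.
\end{example}

\begin{example}\label{ex:heavy}
{\it The condition \eqref{maj} does not imply \eqref{piT}.} Let $\xi$ be any
limiting jump as above with $\E e^{(\beta+\varepsilon)\xi}=\infty$ for all
$\varepsilon>0$. Then there are $n_k\uparrow\infty$ such that
$\eta_k:=|\log q(n_k)|/n_k$ decreases to $0$ and $\eta_1\le1/4$. Put
$\epsilon_i:=\sqrt{\eta_k}$ for $n_{k-1}<i\le n_k$, where $n_0:=-1$. Let $\xi(i)$
equal $\max(\xi,-i)$ with probability $1-\epsilon_i$, and $\max(-1,-i)$
otherwise. This chain is irreducible and positive recurrent, and it satisfies
\eqref{maj} with $\Xi=\xi^+$. Also,
$\alpha(i)=-(1-e^{-\beta})\epsilon_i+O(e^{-\beta i})$.

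If \eqref{piT} were true, then \eqref{logJ} would hold, giving
$\log u(n_k)\le-cn_k\sqrt{\eta_k}$ for large $k$. On the other hand,
$u(n_k)\ge Q(0,n_k)\ge\frac12e^{-n_k\eta_k}$. Since $n_k\eta_k\to\infty$ and
$\eta_k\to0$, this is a contradiction.
\end{example}

Thus an assumption such as \eqref{eps} cannot be avoided in a statement that
allows every rate of convergence. When \eqref{NB} fails, long jumps carry a
non-vanishing part of the flux. Proposition \ref{p:T} still gives
$\pi(n)=O(e^{-\beta n}T_n)$ in that regime, but we do not determine the exact
asymptotics there.

\end{document}
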